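\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{obs}[equation]{Observation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}

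\title{The rational solutions of first-order algebraic difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that the rational solutions of a difference equation $F(x,y(x),y(x+1))=0$ have bounded degree, which settles a problem left open by Vo and Zhang. More generally, over a difference field of characteristic zero that is finitely generated over its constants, the solutions of any first-order algebraic equation have bounded height. For difference and $q$-difference equations on the line we give an explicit degree bound, valid for all solutions except those that come from finitely many Riccati equations. This yields an algorithm that finds all rational solutions.
\end{abstract}

\section{Statements}

The subject of this paper is the set of solutions of a nonlinear difference equation of order one inside its own field of coefficients. Let $K$ be a field of characteristic zero, let $\sigma$ be an automorphism of $K$, and let $k$ be the field of constants, i.e.\ of elements fixed by $\sigma$. We always assume that $K$ is finitely generated as a field over $k$. For a nonzero polynomial $F\in K[Y,Z]$ we write
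\[
\Sol(F)=\{y\in K: F(y,\sigma y)=0\}.
\]
The basic example is $K=k(x)$ with $\sigma x=x+1$. Others are the fields generated by $x$ and finitely many exponentials, factorials or nested sums, and fields of elliptic functions with a translation.

To find the solutions in $k(x)$ by undetermined coefficients, one needs a bound on their degree (the larger of the degrees of numerator and denominator). For first-order differential equations, Eremenko \cite{Ere} proved that such a bound exists; see \cite{FM} for a generalization. For difference equations only special cases have been treated. Polynomial solutions are bounded under additional hypotheses in \cite{FGH,SvE}. Ingram \cite{Ing} handles the equations $y(x+1)=f(x,y(x))$ with $f$ a rational function of degree at least two in $y$. Vo and Zhang \cite{VZ}, completing the work of Feng, Gao and Huang \cite{FGH}, give a bound and an algorithm when $F$ does not depend on $x$. They record in \cite[\S2]{VZ} that the existence of a bound for general $F$ is open.

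We show that a bound always exists, over every field $K$ as above. We then make it effective over $k(x)$.

\subsection{Bounded height}

\begin{definition}
A subset of $K$ is \textbf{bounded} if there is a finite dimensional $k$-subspace $W\subset K$ such that all its elements have the form $p/q$ with $p,q\in W$.
\end{definition}

In $k(x)$ the bounded sets are the sets of bounded degree. In general they are the sets of bounded height, but we will not need this description.

Suppose that $k$ is algebraically closed. Let $\Gamma$ be an irreducible affine curve over $k$, and let $\sigma$ act trivially on $k(\Gamma)$. Let $R=p/q\in K(\Gamma)\setminus K$, where $p,q\in K\otimes_k k[\Gamma]$ and $q(c)\ne0$ for all $c\in\Gamma(k)$. If $F(R,\sigma R)=0$, we call $\{R(c):c\in\Gamma(k)\}$ a \textbf{one-parameter family} of solutions.

\begin{THEOREM}\label{thm:bounded}
Let $F\in K[Y,Z]$ be nonzero.
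\begin{enumerate}
\item The set $\Sol(F)$ is bounded.
\item If $k$ is algebraically closed, then $\Sol(F)$ is the union of a finite set and finitely many one-parameter families.
\end{enumerate}
\end{THEOREM}

Thus an equation with infinitely many solutions has a solution depending on an arbitrary constant. The next statement extends the finiteness in \cite{Ing} from $\mathbb C(x)$ to fields of any transcendence degree.

\begin{corollary}\label{cor:finite}
Let $k$ be algebraically closed. If $F$ is irreducible and $\deg_YF\ne\deg_ZF$, then $\Sol(F)$ is finite. In particular, $\sigma y=f(y)$ has finitely many solutions in $K$ if $f\in K(t)$ has degree at least two.
\end{corollary}

Theorem~\ref{thm:bounded} fails in order two, since all the polynomials $x(x+1)\cdots(x+n-1)$ satisfy
\[
(x+1)(\sigma^2y-\sigma y)\,y=x(\sigma y-y)\,\sigma y .
\]
It also fails if $\sigma$ is not surjective: for $\sigma x=x^2$, every $x^n$ satisfies $\sigma y=y^2$.

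Geometrically, a solution is a hypersurface invariant under a correspondence. There are general finiteness theorems for \emph{totally} invariant hypersurfaces \cite{Can,BMT}. They do not apply to $F$ directly, because a solution need only be preserved by one branch of the correspondence. We follow that branch, which gives a tower of curves over $K$, and we show that the tower falls into one of three classes after a bounded number of steps (Proposition~\ref{prop:alternative}). In the first class the genus reaches two and Mordell's conjecture over function fields applies. The other two are treated in Sections~\ref{sec:explicit} and~\ref{sec:flat}.

\subsection{Degree bounds and computation}

Over $k(x)$, a bound cannot depend on the degrees of $F$ alone: the equation $x\,y(x+1)=(x+n)y(x)$ has a solution of degree $n$. This is a \textbf{Riccati equation}, i.e.\ an equation $\sigma u=\mu(u)$ with $\mu\in\PGL_2(K)$. Our second theorem says that Riccati equations account for all solutions of large degree. We write $R^\sigma$ for the result of applying $\sigma$ to the coefficients of $R$, and similarly for other objects defined over $K$.

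\begin{THEOREM}\label{thm:effective}
Let $k$ be algebraically closed and $K=k(x)$. Let $\sigma x=x+1$, or $\sigma x=qx$ with $q\in k^\times$ not a root of unity. Let $F\in k[x,Y,Z]$ be irreducible, of degree at most $h$ in $x$ and at most $d$ in each of $Y$ and $Z$, where $d\ge1$.
\begin{enumerate}
\item There are finitely many pairs $\mu_i\in\PGL_2(K)$, $R_i\in K(t)$, with $F\bigl(x,R_i(t),R_i^\sigma(\mu_i(t))\bigr)=0$, such that every $y\in\Sol(F)$ either satisfies
\[
\deg y\le (2d)^{350d}(h+1)
\]
or equals $R_i(u)$ for some $i$ and some solution $u\in\P^1(K)$ of $\sigma u=\mu_i(u)$.
\item For $k=\ov\Q$, there is an algorithm which, given $F$ and $\sigma$, computes $\Sol(F)$ as a finite union of points and curves.
\end{enumerate}
\end{THEOREM}

The algorithm also decides whether there is a solution in $\ov\Q(x,c)\setminus\ov\Q(x)$, where $c$ is a new constant, and finds one if so. This is \cite[Problem 1.1]{VZ}, solved there for autonomous equations. We have not tried to optimize the exponent, and we make no claim of effectivity for the other fields in Theorem~\ref{thm:bounded}.

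\section{Difference equations and towers of curves}\label{sec:towers}

\subsection{Bounded sets}

\begin{lemma}\label{lem:bounded}\leavevmode
\begin{enumerate}
\item A finite union of bounded sets is bounded. So is the set of finite values of any $R\in K(t)$ on a bounded set.
\item Let $K'$ be a finite extension of $K$, or let $K'=K\otimes_k\ov k$ and assume that this is a field. A subset of $K$ which is bounded in $K'$ (over $k$, respectively $\ov k$) is bounded in $K$.
\item Let $k$ be algebraically closed, let $C$ be an irreducible curve over $k$ and let $\eta\in K(C)$. The finite values of $\eta$ on $C(k)$ form a bounded set.
\item Let $k$ be algebraically closed, let $X$ be a smooth projective geometrically integral curve of genus at least two over $K$, and let $\eta\in K(X)$. The finite values of $\eta$ on $X(K)$ form a bounded set.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows by clearing denominators. For part 2, choose a basis of $K'$ over $K$, contained in $\ov k$ in the second case, and let $\pi_j:K'\to K$ be the coordinates. If $y=p/q\in K$ with $p,q$ in a finite dimensional space $W'$, then $y=\pi_j(p)/\pi_j(q)$ for some $j$, and $\sum_j\pi_j(W')$ is finite dimensional over $k$. For part 3, write $\eta$ as a quotient of two elements of $W\otimes_kk(C)$ with $\dim W<\infty$.

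For part 4 we use the theorem of Manin, Grauert and Samuel \cite{Sam}, \cite[Ch.~I, \S2]{Lan}: if $X(K)$ is infinite, then over a finite extension of $K$ the curve $X$ is isomorphic to a curve $C$ defined over $k$, in such a way that all but finitely many points of $X(K)$ lie in $C(k)$. Now apply parts 2 and 3.
\end{proof}

In Theorem~\ref{thm:bounded} we may assume that $F$ is irreducible. We may also assume that it involves both $Y$ and $Z$, since otherwise $\Sol(F)$ is finite. Define
\[
V_n=\{F^{\sigma^j}(Y_j,Y_{j+1})=0\text{ for }0\le j<n\}\subset\A^{n+1}_K .
\]
For every $c\in\ov K$ the polynomial $F(c,Z)$ is nonzero. So $Y_0:V_n\to\A^1$ has finite fibers, and $\dim V_n\le1$.

\begin{lemma}\label{lem:constants}
It is enough to prove Theorem~\ref{thm:bounded} for algebraically closed $k$.
\end{lemma}
\begin{proof}
The algebraic closure $k_1$ of $k$ in $K$ is finite over $k$, so some $\sigma^r$ with $r\ge1$ acts trivially on it. Every element fixed by $\sigma^r$ is algebraic over $k$, so the constants of $\sigma^r$ are exactly $k_1$. Projecting $V_r$ to the coordinates $(Y_0,Y_r)$, we find a nonzero $F_r\in K[Y,Z]$ with $F_r(y,\sigma^ry)=0$ for all $y\in\Sol(F)$. The ring $K\otimes_{k_1}\ov k$ is a field, and the constants of $\sigma^r\otimes1$ are $\ov k$. Apply the theorem to $F_r$ over this field, and then Lemma~\ref{lem:bounded}(2). A set bounded over $k_1$ is bounded over $k$.
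\end{proof}

\emph{From now on $k$ is algebraically closed, and $F$ is irreducible with $1\le\deg_YF,\deg_ZF\le d$.}

\subsection{The tower of a solution}

Call $y\in\Sol(F)$ \textbf{regular} if neither of the partial derivatives $F_Y,F_Z$ vanishes at $(y,\sigma y)$. As $F$ does not divide $F_YF_Z$, all but finitely many solutions are regular.

\begin{construction}\label{con:tower}
Let $y$ be a regular solution. There is a unique $\varphi\in\eps K[[\eps]]$ with $F(y+\eps,\sigma y+\varphi)=0$, and its linear term is nonzero. Extend $\sigma$ to a continuous automorphism of $K((\eps))$ by $\sigma\eps=\varphi$. For integers $i\le j$, let
\[
\eta_i=\sigma^i(y+\eps),\qquad L_{[i,j]}=K(\eta_i,\dots,\eta_j)\subset K((\eps)).
\]
Since $F^{\sigma^i}(\eta_i,\eta_{i+1})=0$, this is a function field in one variable over $K$. The $\eps$-adic place gives a $K$-point of its smooth projective model $X_{[i,j]}$, which is therefore geometrically integral. The automorphism $\sigma$ identifies $X_{[i+1,j+1]}$ with $X_{[i,j]}^\sigma$.

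Write $L_n=L_{[0,n]}$ and $X_n=X_{[0,n]}$. Let $g_n$ be the genus of $X_n$, and let $P_n\in X_n(K)$ be the $\eps$-adic point. The inclusions of fields give maps $a_n:X_{n+1}\to X_n$ and $b_n:X_{n+1}\to X_n^\sigma$, with
\begin{equation}\label{eq:points}
a_n(P_{n+1})=P_n,\qquad b_n(P_{n+1})=\sigma P_n,\qquad \eta_0(P_n)=y.
\end{equation}
We denote the degrees of $a_n$ and $b_n$ by $\alpha_n$ and $\beta_n$.
\end{construction}

The point $(\eta_0,\dots,\eta_N)$ is the generic point of an irreducible component of $V_N$, which we call the \textbf{$N$-type} of $y$. There are finitely many $N$-types. The $N$-type determines the curves $X_{[i,j]}$ with $j-i\le N$, the maps between them and the functions $\eta_i$ on them. Solutions of the same $N$-type thus give points on the same curves, satisfying (\ref{eq:points}) for $n<N$.

The following observation is familiar from Cohn's theory of the limit degree \cite{Coh}.

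\begin{obs}\label{obs:monotone}
We have $\alpha_0=\deg_ZF$ and $\beta_0=\deg_YF$. The sequence $g_n$ is nondecreasing. The sequence $\alpha_n$ is nonincreasing, because $\alpha_n$ and $\alpha_{n-1}$ are the degrees of $\eta_{n+1}$ over $L_{[0,n]}$ and over $L_{[1,n]}$. Computing $[L_{n+1}:L_{[1,n]}]$ in two ways gives $\alpha_n\beta_{n-1}=\beta_n\alpha_{n-1}$, so $\alpha_n/\beta_n$ is independent of $n$.
\end{obs}

\section{Towers of small genus}\label{sec:alternative}

In this section we sort the towers into three classes. By an $m$-differential on a smooth projective curve we mean a nonzero rational section of $\Omega^{\otimes m}$, where $m\ge1$.

\begin{definition}
An $m$-differential is \textbf{flat} if its order at each geometric point $t$ is $-m+m/\nu(t)$ for some $\nu(t)\in\{1,2,\dots,\infty\}$. In particular it has no zeroes.
\end{definition}

\begin{proposition}\label{prop:alternative}
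There is an integer $N$ depending only on $d$ such that every $N$-type satisfies one of the following.
\begin{itemize}
\item[(H)] $g_N\ge2$.
\item[(M)] For some $n<N$ we have $g_{n+1}=0$, and one of $a_n,b_n$ is an isomorphism.
\item[(F)] For some $n<N$ there is a flat $m$-differential $\omega$ on $X_n$, defined over $K$, such that $a_n^*\omega$ is flat and $a_n^*\omega=c\,b_n^*\omega^\sigma$ with $c\in K^\times$. Moreover, either
\begin{itemize}
\item[(i)] $g_n=1$ and $m=1$; or
\item[(ii)] $g_n=0$, $m\le6$, $n+6\le N$, the map $X_{n+6}\to X_n$ has degree at least $64$, and its branch points are the poles of $\omega$.
\end{itemize}
\end{itemize}
If $\deg_YF=\deg_ZF$, one can take $N=36d+1$.
\end{proposition}

\subsection{Signatures}

Here we work over $\ov K$. A \textbf{signature} on $\P^1$ is a function $\nu:\P^1(\ov K)\to\{1,2,\dots,\infty\}$ equal to $1$ almost everywhere. We list it by its values other than $1$, and we put
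\[
\chi(\nu)=2-\sum_t\left(1-\frac1{\nu(t)}\right).
\]
We write $\nu\mid\nu'$ if $\nu(t)$ divides $\nu'(t)$ for all $t$, with the convention that everything divides $\infty$. In that case $\chi(\nu)\ge\chi(\nu')$, and equality holds only if $\nu=\nu'$. Recall that $\chi(\nu)<0$ implies $\chi(\nu)\le-1/42$, and that the signatures with $\chi=0$ are
\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(\infty,\infty),\quad(2,2,\infty).
\]

For a nonconstant map $A:\P^1\to\P^1$, let $e_A$ denote the ramification index, and let $\nu_A(t)$ be the least common multiple of the indices over $t$. Let $\ov\nu_A$ be obtained from $\nu_A$ by replacing every value greater than $6$ by $\infty$. We call $A$ \textbf{parabolic} if $\deg A>60$ and $\chi(\nu_A)\ge0$.

\begin{obs}\label{obs:parabolic}
If $A$ is parabolic, then $\chi(\ov\nu_A)=0$. When $\chi(\nu_A)=0$ this follows from the list above. When $\chi(\nu_A)>0$, the Riemann--Hurwitz formula shows that the Galois closure of $A$ has genus zero. Its group is a subgroup of $\PGL_2$ of order greater than $60$, so it is cyclic or dihedral. Then $\nu_A$ is $(n,n)$ or $(2,2,n)$ with $n>30$.
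\end{obs}

The first part of the next lemma is due to Pakovich \cite[Theorem 1.2]{Pak}. We repeat the count because it also gives the second part.

\begin{lemma}\label{lem:fiberproduct}
Let $A,B:\P^1\to\P^1$ be nonconstant maps whose fiber product is irreducible of geometric genus zero, and suppose that $\deg B\ge84\deg A$.
\begin{enumerate}
\item We have $\chi(\nu_A)\ge0$.
\item If $A$ and $B$ are parabolic, then $\ov\nu_A=\ov\nu_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a point $z$ in the source of $B$ exceptional if $\nu_A(B(z))$ does not divide $e_B(z)$. By Abhyankar's lemma, these are the branch points of the normalized pullback of $A$ along $B$. This pullback is a map of degree $\deg A$ between curves of genus zero, so there are at most $2\deg A-2$ exceptional points. A fiber $B^{-1}(t)$ has at most $\deg B/\nu_A(t)$ points which are not exceptional. The Riemann--Hurwitz formula for $B$ gives
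\[
2\deg B-2\ \ge\sum_{\nu_A(t)>1}\bigl(\deg B-\#B^{-1}(t)\bigr)\ \ge\ (2-\chi(\nu_A))\deg B-(2\deg A-2).
\]
So $-\chi(\nu_A)\le(2\deg A-4)/\deg B<1/42$, which proves part 1.

If $\ov\nu_B(t)$ is finite, then $B^{-1}(t)$ has at least $\deg B/6>2\deg A$ points. One of them is not exceptional, so $\nu_A(t)$ divides $\nu_B(t)$. Hence $\ov\nu_A\mid\ov\nu_B$, and part 2 follows from Observation~\ref{obs:parabolic}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alternative}}

Choose $s,r\ge7$ with $2^s\ge84d^7$ and $2^r\ge84d^s$. Then for all $2\le\alpha,\beta\le d$,
\begin{equation}\label{eq:rs}
\beta^s\ge84\alpha^7,\qquad\alpha^r\ge84\beta^s.
\end{equation}
If $\deg_YF=\deg_ZF$ we only need (\ref{eq:rs}) for $\alpha=\beta$, and we take $s=14$ and $r=21$ instead. Let $T=r+s+1$ and $N=dT+1$.

Suppose that (H) and (M) fail. If $g_{N-1}=g_N=1$, then (F)(i) holds with $n=N-1$ and $\omega$ a nonzero regular $1$-form. Otherwise $g_{dT}=0$, and $\alpha_n,\beta_n\ge2$ for all $n<dT$. By Observation~\ref{obs:monotone}, there is an $n$ with $n+T\le dT$ such that
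\[
\alpha_n=\dots=\alpha_{n+T-1}=\alpha,\qquad\beta_n=\dots=\beta_{n+T-1}=\beta .
\]

Let $I=[i,j]$ with $j-i\in\{n,n+1\}$. For $r'\le r$ and $s'\le s$, consider the covers obtained by extending $I$ to the right and to the left:
\[
A_{r'}:X_{[i,j+r']}\to X_I,\qquad B_{s'}:X_{[i-s',j]}\to X_I .
\]
Their degrees are $\alpha^{r'}$ and $\beta^{s'}$, and $X_{[i-s',j+r']}\to X_I$ has degree $\alpha^{r'}\beta^{s'}$. So their fiber product is geometrically irreducible, and its normalization $X_{[i-s',j+r']}$ has genus zero.

Apply Lemma~\ref{lem:fiberproduct}(1) to the pairs $(A_6,B_s)$, $(A_7,B_s)$ and $(B_s,A_r)$. As $2^6>60$, the maps $A_6$, $A_7$ and $B_s$ are parabolic. By part 2 of the lemma, $\ov\nu_{A_6}=\ov\nu_{A_7}=\ov\nu_{B_s}$. Since $B_s$ factors through $B_6$ and $B_7$, the signatures $\nu_{B_6}$ and $\nu_{B_7}$ divide $\nu_{B_s}$. So $B_6$ and $B_7$ are parabolic as well, and Observation~\ref{obs:parabolic} gives $\ov\nu_{B_6}=\ov\nu_{B_7}=\ov\nu_{B_s}$. We have found a signature
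\begin{equation}\label{eq:leftright}
\nu_I:=\ov\nu_{A_6}=\ov\nu_{A_7}=\ov\nu_{B_6}=\ov\nu_{B_7}
\end{equation}
on $X_I$ with $\chi(\nu_I)=0$. It is invariant under $\Gal(\ov K/K)$, and $\nu_{[i+1,j+1]}=\nu_{[i,j]}^\sigma$.

Write $\nu=\nu_{[0,n]}$ and $\nu'=\nu_{[0,n+1]}$. Let $m\le6$ be the least common multiple of the finite values of $\nu$. The divisor $\sum_t(-m+m/\nu(t))\,t$ on $X_n\cong\P^1_K$ is defined over $K$ and has degree $-2m$. It is therefore the divisor of a flat $m$-differential $\omega$ defined over $K$, whose poles are the branch points of $X_{n+6}\to X_n$.

The cover $A_7$ of $X_n$ is the cover $A_6$ of $X_{n+1}$ followed by $a_n$. Hence $e_{a_n}(z)\nu'(z)$ divides $\nu(a_n(z))$ for every geometric point $z$ of $X_{n+1}$, and
\[
\ord_z(a_n^*\omega)=-m+\frac{m\,e_{a_n}(z)}{\nu(a_n(z))}\ \le\ -m+\frac m{\nu'(z)} .
\]
Summed over $z$, both sides give $-2m$. So equality holds at every $z$, and $a_n^*\omega$ is flat. The same argument with $B_6$, $B_7$ and $b_n$ shows, thanks to (\ref{eq:leftright}), that $b_n^*\omega^\sigma$ has the same divisor. The two differentials differ by a factor in $K^\times$, and (F)(ii) holds.\qed

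\section{Explicit equations and orbits of divisors}\label{sec:explicit}

In this section we deal with case (M). When $K$ has transcendence degree greater than one, $\sigma$ need not preserve heights, so the comparison of degrees used in \cite{Ing} is not available. We work instead with one $\sigma$-orbit of divisors at a time, and look at the solutions far along the orbit. This technique comes from the linear theory; see \cite{Abr,vH}, and \cite{HC} for a formulation in terms of modules.

\begin{proposition}\label{prop:explicit}
Let $f\in K(t)$ be nonconstant. The solutions $u\in K$ of $\sigma u=f(u)$ form a bounded set.
\end{proposition}

Fix a normal projective model of $K$ over $k$, and let $\mathcal D$ be the set of its prime divisors, viewed as valuations of $K$. Let $\sigma$ act on valuations by $(\sigma v)(\sigma u)=v(u)$. Since $\sigma$ comes from a birational map of the model, $\sigma^{-1}v\in\mathcal D$ for all but finitely many $v\in\mathcal D$.

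Call $v$ \textbf{periodic} if its orbit is finite and contained in $\mathcal D$. Such an orbit is a totally invariant hypersurface. By a theorem of Cantat (\cite[Theorem B]{Can}, \cite[Corollary 1.3]{BMT}), a dominant rational self-map with infinitely many totally invariant hypersurfaces fixes a nonconstant rational function. The constants of $K$ are $k$, so there are finitely many periodic $v$.

Let $S\subset\mathcal D$ be a finite set containing the periodic $v$, those with $\sigma^{-1}v\notin\mathcal D$, and those at which $f$ has bad reduction. For distinct $u,w\in K$, let $I(u,w)$ be the finite set of $v\in\mathcal D$ at which $u$ and $w$ have the same reduction in $\P^1$.

\begin{lemma}\label{lem:rays}
Let $u\ne w$ be solutions and let $v\in I(u,w)$. There are $s\in S$ and $n\ge0$ such that $v=\sigma^ns$, and $\sigma s,\dots,\sigma^ns$ are distinct elements of $I(u,w)$.
\end{lemma}
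\begin{proof}
If $v\notin S$, then $\sigma u=f(u)$ and $\sigma w=f(w)$ have the same reduction at $v$. This says that $\sigma^{-1}v\in I(u,w)$. So the sequence $v,\sigma^{-1}v,\dots$ stays in the finite set $I(u,w)$ until it reaches $S$. A repetition before that moment would make $v$ periodic, hence an element of $S$. So the sequence reaches $S$ without repetitions, and we let $s$ be its first term in $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
We may assume that there are $\#S+3$ distinct solutions $u_i$, and we fix them. Choose $\ell$ larger than every $\#I(u_i,u_j)$, and let $S'\subset\mathcal D$ be the finite set
\[
S'=\bigl(\mathcal D\cap\{\sigma^ns:s\in S,\ 0\le n<\ell\}\bigr)\cup\bigcup_{i\ne j}I(u_i,u_j).
\]

Let $u$ be any other solution. Say that $i$ is attached to $s\in S$ if $\sigma s,\dots,\sigma^\ell s$ are distinct elements of $I(u,u_i)$. Two different indices $i,j$ cannot be attached to the same $s$, since $I(u_i,u_j)$ has fewer than $\ell$ elements. So there are three indices attached to no element of $S$. For each of them, $I(u,u_i)\subset S'$ by Lemma~\ref{lem:rays}.

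Let $\lambda$ be the cross-ratio of $u$ with these three solutions. The four points have distinct reductions outside $S'$, so $\lambda$ and $1-\lambda$ lie in the group $U$ of functions whose divisor is supported on $S'$. The group $U/k^\times$ embeds in $\Z^{S'}$, so $U/U^4$ is finite. Thus $\lambda=\gamma\xi^4$ and $1-\lambda=\gamma'\xi'^4$, where $\xi,\xi'\in K$, and $\gamma,\gamma'$ lie in a finite set independent of $u$. The curves $\gamma\xi^4+\gamma'\xi'^4=1$ have genus three. By Lemma~\ref{lem:bounded}(4), $\lambda$ lies in a bounded set independent of $u$. Finally, $u$ is the image of $\lambda$ under one of finitely many M\"obius transformations.
\end{proof}

\section{Flat towers}\label{sec:flat}

In this section we deal with case (F), by lifting the solutions to an algebraic group. Fix an extension of $\sigma$ to an automorphism of $\ov K$. A finite extension $K'\subset\ov K$ of $K$ is \textbf{stable} if $\sigma K'=K'$. A compositum of two stable extensions is stable, and we let $K^\flat$ be the union of all of them.

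\begin{obs}\label{obs:periodic}
An element of $\ov K$ fixed by $\sigma$ has a $\sigma$-invariant minimal polynomial over $K$, so it lies in $k$. An element fixed by $\sigma^j$, with $j\ge1$, is algebraic over the fixed field of $\sigma$, so it too lies in $k$.
\end{obs}

\subsection{Groups isogenous to their conjugates}

By a \textbf{group curve} we mean an elliptic curve or a one-dimensional torus.

\begin{lemma}\label{lem:isotrivial}
Let $G$ be a group curve over $K$ which is isogenous to $G^\sigma$ over $K$. Let $K_G$ be the field generated by its torsion points. Then $K_G$ is stable, $[K_G:K]\le6$, and $G$ is isomorphic over $K_G$ to a group $G_0$ defined over $k$. The field $K_G$ depends only on the $K$-isogeny class of $G$.
\end{lemma}
\begin{proof}
We first show that $G_0$ exists over $\ov K$. This is clear for a torus. Suppose that $G$ is an elliptic curve with invariant $j\notin k$. A cyclic $K$-isogeny of degree $\ell$ out of $G$ gives a nonconstant $K$-point of the modular curve for $\Gamma_0(\ell)$. The genus of this curve is then at most the dimension of the space of regular $1$-forms on a smooth projective model of $K$. So $\ell$ is bounded, and finitely many invariants occur in the $K$-isogeny class of $G$. All the $\sigma^ij$ occur, which contradicts Observation~\ref{obs:periodic}.

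Choose a group isomorphism $\iota:G_0\to G$ over $\ov K$. All automorphisms of the group $G_0$ are defined over $k$, so $\gamma\mapsto\iota^{-1}\circ\gamma(\iota)$ is a homomorphism from $\Gal(\ov K/K)$ to $\Aut G_0$, a group of order at most $6$. The torsion points of $G_0$ are dense and defined over $k$, so the kernel is $\Gal(\ov K/K_G)$. Hence $\iota$ is defined over $K_G$ and $[K_G:K]\le6$. This kernel is also the kernel of the action on the rational Tate modules of $G$, which is an isogeny invariant. In particular $\sigma K_G=K_{G^\sigma}=K_G$.
\end{proof}

\begin{lemma}\label{lem:homogeneous}
Let $G_0$ be a group curve over $k$, and let $\phi,\psi$ be nonzero endomorphisms of $G_0$. If $Q\in G_0(K^\flat)$ satisfies $\phi(\sigma Q)=\psi(Q)$, then $Q\in G_0(k)$.
\end{lemma}
\begin{proof}
Let $K'$ be a stable field over which $Q$ is defined. The group $\Lambda=G_0(K')/G_0(k)$ is free abelian. Indeed, for a torus it embeds in the group of divisors of a smooth projective model of $K'$, and for an elliptic curve it is the group of homomorphisms from the Albanese variety of that model to $G_0$. The field $E=\End(G_0)\otimes\Q$ is $\Q$ or imaginary quadratic. The map $\sigma$ is an automorphism of $\Lambda$, and it is $E$-linear on $\Lambda\otimes\Q$.

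Suppose that the class $[Q]\in\Lambda$ is nonzero, and put $\lambda=\psi/\phi\in E$. For all $i\in\Z$, the element $\lambda^i[Q]=\sigma^i[Q]$ lies in $\Lambda\cap E[Q]$, which is free of rank at most two. So $\lambda$ is a unit in the ring of integers of $E$, hence a root of unity. Say $\phi^i=\psi^i$ with $i\ge1$. Iterating the equation gives $\phi^i(\sigma^iQ)=\psi^i(Q)$, so $\sigma^iQ-Q$ is a torsion point of $G_0(k)$. Then a positive power of $\sigma$ fixes $Q$, and $[Q]=0$ by Observation~\ref{obs:periodic}, a contradiction.
\end{proof}

\subsection{Lifting the solutions}

\begin{construction}\label{con:groups}
Let $y$ be a regular solution whose $N$-type satisfies (F), and suppose that $P_n$ is not a pole of $\omega$. Let $t\in L_n$ be a local parameter at $P_n$. Scale $\omega$ so that $\omega=f\,(dt)^m$ with $f(P_n)=1$, and let $w\in1+\eps K[[\eps]]$ be the $m$-th root of $f$.

The extension $L_n(w)/L_n$ is cyclic. Over a point where $\omega$ has order $-m+m/\nu$, its ramification index is $\nu$ if $\nu$ is finite, and $1$ if $\nu=\infty$. So the $1$-form $\theta=w\,dt$ has order $0$ in the first case and $-1$ in the second. Since $\theta$ has no zeroes, the curve with function field $L_n(w)$ has either genus one and no poles of $\theta$, or genus zero and two poles. Remove the poles and take the $\eps$-adic point as origin. The result is a group curve $G$ over $K$. The same procedure, applied to the flat differential $a_n^*\omega$ and its root $\theta$, gives a group curve $G'$ with function field $L_{n+1}(w)$.

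The relation $a_n^*\omega=c\,b_n^*\omega^\sigma$ says that the element $(w\,dt)/(\sigma w\,d(\sigma t))$ of $K((\eps))$ is an $m$-th root of $c$. It therefore lies in $K^\times$. So $L_{n+1}(w)=L_{n+1}(\sigma w)$, that is,
\begin{equation}\label{eq:compositum}
K(G')=K(G)\cdot\sigma K(G),
\end{equation}
and the pullbacks of $\theta$ and $\theta^\sigma$ to this field have the same poles. The inclusions of fields thus give morphisms
\[
a:G'\to G,\qquad b:G'\to G^\sigma
\]
over $a_n$ and $b_n$. They preserve origins, so they are isogenies.
\end{construction}

\begin{proposition}\label{prop:flat}
The solutions of a given $N$-type satisfying (F) form a bounded set.
\end{proposition}
\begin{proof}
Discard the finitely many solutions for which $P_n$ is a pole of $\omega$. Use one of the remaining solutions, if there are any, to construct $G$, $G'$, $a$ and $b$. Lemma~\ref{lem:isotrivial} applies to $G$ and $G'$, and identifies them over $K_G$ with groups $G_0$ and $G_0'$ defined over $k$. Use the conjugate isomorphism to identify $G^\sigma$ with $G_0$. Homomorphisms between these groups are defined over $k$, so $a$ commutes with the action of $\sigma$ on points.

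Now let $y$ be any of the remaining solutions, with points $P_n$ and $P_{n+1}$, and choose $Q\in G'(\ov K)$ above $P_{n+1}$. By (\ref{eq:points}), both $b(Q)$ and $\sigma(a(Q))$ lie above $\sigma P_n$. So
\begin{equation}\label{eq:lift}
b(Q)=\zeta(\sigma(a(Q)))
\end{equation}
for one of the finitely many deck transformations $\zeta$ of $G^\sigma\to X_n^\sigma$, all of which are defined over $K$.

We claim that $Q\in G'(K^\flat)$. The cover $G\to X_n$ is \'etale over $P_n$, so near $Q$ the curve $G'$ is an open subset of $X_{n+1}\times_{X_n}G$. As $P_{n+1}$ is rational, $K(Q)=K(a(Q))$. In the same way $K(Q)=K(b(Q))$. Now (\ref{eq:lift}) gives $K(Q)=\sigma K(Q)$, as claimed.

Each $\zeta$ is a group automorphism $\zeta_0$ followed by a translation. If $Q_1$ and $Q_2$ arise from two solutions with the same $\zeta$, then
\[
b(Q_1-Q_2)=\zeta_0\,a\,(\sigma(Q_1-Q_2)).
\]
Composing with an isogeny $G_0\to G_0'$ and applying Lemma~\ref{lem:homogeneous}, we get $Q_1-Q_2\in G_0'(k)$. So the points $Q$ lie in finitely many cosets of $G_0'(k)$. Since $y=\eta_0(Q)$, parts 2 and 3 of Lemma~\ref{lem:bounded} finish the proof.
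\end{proof}

\section{Proof of Theorem~\ref{thm:bounded}}

\begin{proof}[Proof of part 1]
By Section~\ref{sec:towers}, it is enough to bound the regular solutions of one $N$-type, with $N$ as in Proposition~\ref{prop:alternative}. In case (H) we have $y=\eta_0(P_N)$, and we apply Lemma~\ref{lem:bounded}(4). Case (F) is Proposition~\ref{prop:flat}.

In case (M), write $L_n=K(t)$ and $\eta_0=R(t)$, with $t$ and $R$ depending only on the type. Then $y=R(u)$, where $u=t(P_n)\in\P^1(K)$. If $a_n$ is an isomorphism, (\ref{eq:points}) gives $\sigma u=f(u)$ with $f=b_n\circ a_n^{-1}$. If $b_n$ is an isomorphism, it gives $u=f(\sigma u)$ with $f=a_n\circ b_n^{-1}$, that is, $\sigma^{-1}u=f^{\sigma^{-1}}(u)$. We conclude by Proposition~\ref{prop:explicit}, applied to $\sigma$ or $\sigma^{-1}$, and Lemma~\ref{lem:bounded}(1).
\end{proof}

\begin{proof}[Proof of part 2]
Let $W$ be a space as in the definition of boundedness for $\Sol(F)$, with basis $w_1,\dots,w_l$. Since $\sigma$ is $k$-linear, the pairs $(p,q)\in W\times(W\setminus0)$ with $p/q\in\Sol(F)$ form a quasi-affine algebraic set over $k$. Let $\Pi$ be an irreducible closed subset of it. By noetherian induction, it is enough to show that $p/q$ maps a dense open subset of $\Pi$ into a point or a one-parameter family.

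Let $\mathcal K$ be the field of fractions of $K\otimes_kk(\Pi)$, with $\sigma$ acting on the first factor. Its constants are $k(\Pi)$. Indeed, the denominators of a constant form a nonzero $\sigma$-stable ideal of $K\otimes_kk(\Pi)$. A shortest nonzero tensor in this ideal, scaled to have one of its coefficients in $K$ equal to $1$, is $\sigma$-invariant and so lies in $k(\Pi)$. The constant therefore lies in $K\otimes_kk(\Pi)$, and hence in $k(\Pi)$.

Let $R\in\mathcal K$ be the generic value of $p/q$. As $F(R,\sigma R)=0$, the field $\mathcal K_1=K(\sigma^iR:i\in\Z)$ has transcendence degree at most one over $K$. Its field of constants $k_1\subset k(\Pi)$ is linearly disjoint from $K$ over $k$. So $k_1$ is finitely generated of transcendence degree at most one over $k$.

Elements $z_1,\dots,z_n$ of a difference field are linearly dependent over the constants if and only if $\det(\sigma^{i-1}z_j)=0$ \cite{Coh}. The elements $w_1,\dots,w_l,Rw_1,\dots,Rw_l$ of $\mathcal K_1$ are dependent over $k(\Pi)$, so they are dependent over $k_1$. The $w_i$ are independent over $k_1$, and we get
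\[
R=\frac{\sum p_iw_i}{\sum q_iw_i},\qquad p_i,q_i\in k_1 .
\]
If $R\in K$, then $p/q$ is constant on $\Pi$. Otherwise $k_1=k(\Gamma)$ for an affine curve $\Gamma$ on which all $p_i,q_i$ are regular and some $q_i$ is invertible. Then $R$ defines a one-parameter family, and on a dense open subset of $\Pi$ the map $p/q$ factors through $\Pi\dashrightarrow\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $\Sol(F)$ is infinite, there is a family $R\in K(\Gamma)\setminus K$. Since $\sigma$ is an automorphism of $K(\Gamma)$, the subfields $K(R)$ and $K(\sigma R)$ have the same index in it. They then have the same index in $K(R,\sigma R)$, and these indices are $\deg_ZF$ and $\deg_YF$.
\end{proof}

\section{Proof of Theorem~\ref{thm:effective}}

In this section $K$, $\sigma$ and $F$ are as in Theorem~\ref{thm:effective}, so $\deg\sigma y=\deg y$. We often use the following consequence of Gauss's lemma: a root in $k(x)$ of a nonzero $\Delta\in k[x][Y]$ has degree at most $\deg_x\Delta$. It disposes of the case where $F$ does not involve both $Y$ and $Z$. It also shows that nonregular solutions, which are roots of $\Res_Z(F,F_YF_Z)$, have degree at most $4dh$.

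\subsection{Unequal degrees}

This case is an instance of the quasi-equivalence of heights on a curve; see \cite{Ere}, and \cite{FFS} for an effective version. We give a short argument of the same kind.

\begin{lemma}\label{lem:unequal}
If $\deg_YF\ne\deg_ZF$, then every solution has degree at most $7d^5h$.
\end{lemma}
\begin{proof}
We use only that $F(x,y,z)=0$ and $\deg y=\deg z$. So we may assume that $\alpha=\deg_ZF$ exceeds $\beta=\deg_YF$. Put $n=d^2$ and $M=n+\alpha$, and consider the equation
\[
AZ^M-B=FC
\]
in $K[Y,Z]$. Here $A$ and $B$ are unknown of bidegree at most $(n,\alpha-1)$, and $C$ is unknown of bidegree at most $(n-\beta,M-1)$. This is a system of $(n+1)(M+\alpha)\le6d^4$ homogeneous linear equations over $K$. The number of unknowns exceeds the number of equations by $(n+1)\alpha-\beta M>0$. By Cramer's rule there is a nonzero solution with coefficients in $k[x]$ of degree at most $h'=6d^4h$. We have $A\ne0$, because $F$ divides no nonzero polynomial of $Z$-degree less than $\alpha$.

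If $A(y,z)=0$, then $y$ is a root of $\Res_Z(F,A)\neq0$, so $\deg y\le dh+dh'$. Otherwise $z^M=B(y,z)/A(y,z)$. This gives $M\deg z\le n\deg y+(\alpha-1)\deg z+h'$, that is, $\deg y\le h'$.
\end{proof}

\subsection{The branch locus of a tower}

\begin{lemma}\label{lem:branch}
There are nonzero $\Delta_n\in k[x,Y]$, with $\deg_Y\Delta_n\le(2d)^{n+1}$ and $\deg_x\Delta_n\le(2d)^{2n}h$, such that for every regular solution the ring $k[x,\eta_0,1/\Delta_n(x,\eta_0)]$ has \'etale normalization in $L_n$.
\end{lemma}
\begin{proof}
Let $\Delta=\Res_Z(F,F_Z)$, which is the product of the leading coefficient and the discriminant of $F$, up to sign. Define
\[
\Delta_0=1,\qquad\Delta_{n+1}(x,Y)=\Delta(x,Y)\cdot\Res_Z\bigl(F(x,Y,Z),\Delta_n(\sigma x,Z)\bigr).
\]
These are nonzero because $F$ is irreducible and involves $Y$ and $Z$. The degree bounds follow by induction from
\[
\deg_Y\Delta_{n+1}\le2d^2+d\deg_Y\Delta_n,\qquad\deg_x\Delta_{n+1}\le2dh+h\deg_Y\Delta_n+d\deg_x\Delta_n .
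\]

Let $\mathcal O_n=k[x,Y_0,\dots,Y_n]/\bigl(F(\sigma^jx,Y_j,Y_{j+1}):0\le j<n\bigr)$. We claim that $\mathcal O_n$ becomes finite \'etale over $k[x,Y_0]$ when $\Delta_n(x,Y_0)$ is inverted. Inverting $\Delta(x,Y_0)$ makes $\mathcal O_1$ finite \'etale. Inverting $\Delta_{n+1}(x,Y_0)$ also makes $\Delta_n(\sigma x,Y_1)$ invertible in $\mathcal O_1$, since a resultant lies in the ideal generated by its arguments. The claim follows by induction from $\mathcal O_{n+1}=\mathcal O_1\otimes_{k[x,Y_1]}\mathcal O_n^\sigma$, where the variables of $\mathcal O_n^\sigma$ are $Y_1,\dots,Y_{n+1}$. The normalization in the statement is a direct factor of $\mathcal O_n[1/\Delta_n]$.
\end{proof}

\subsection{Sections of fibered surfaces}

We need two known facts about a relatively minimal fibration $S\to B=\P^1$ of genus $g\ge2$ with $s$ singular fibers. First, $K_{S/B}$ is nef, by a theorem of Arakelov \cite{Bea}. Second, if the fibration is not trivial, Tan \cite[Theorem A]{Tan} proves that every section $P$ satisfies $K_{S/B}\cdot P\le(2g-1)(3s-2)-K_{S/B}^2$. Both hold over $k$ by the Lefschetz principle. For a trivial fibration $K_{S/B}\cdot P=0$, so in all cases
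\begin{equation}\label{eq:tan}
0\le K_{S/B}\cdot P\le6gs .
\end{equation}

\begin{lemma}\label{lem:surface}
Let $X$ be a smooth projective geometrically integral curve of genus $g$ over $K'=k(\xi)$, and let $\eta\in K'(X)$ have degree $D\ge1$. Suppose that $k[\xi,\eta,1/\Delta]$ has \'etale normalization in $K'(X)$, where $\Delta\in k[\xi,\eta]$ is nonzero, $\deg_\xi\Delta\le\delta$ and $\deg_\eta\Delta\le\delta'$. Put $\rho=D(\delta+1)$, and let $P\in X(K')$. We take degrees with respect to $\xi$, and set $\deg\infty=0$.
\begin{enumerate}
\item If $g\ge2$, then $g\le D\delta'$ and $\deg\eta(P)\le D\bigl(\rho+12g^2(2\delta\delta'+1)\bigr)$.
\item If $g=1$, $X=C\times_kK'$ and $P\in C(k)$, then $\deg\eta(P)\le\rho$.
\item If $g=0$, $X=C\times_kK'$, $P\in C(k)$, and $T_1,T_2,T_3\in C(k)$ are distinct, then $\deg\eta(P)\le\rho+\sum_j\deg\eta(T_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
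Let $B=\P^1$ with coordinate $\xi$. Let $S\to B$ be the relatively minimal model of $X$ in part 1, and let $S=B\times C$ in the other parts. Write $\Phi$ for the class of a fiber, and view $P$ as a section. Let $\pi:S'\to S$ be a sequence of point blowups after which $\eta$ is a morphism to $\P^1$, and let $E_i$ be the total transforms of the exceptional curves. A general fiber $\Gamma=\{\eta=c\}$ on $S'$ is smooth and nef, with $\Gamma^2=0$. Write
\[
\Gamma=\pi^*H-\sum m_iE_i,\qquad m_i=\Gamma\cdot E_i .
\]
The map $\Gamma\to B$ has degree $D$, and it is \'etale away from $\infty$ and the roots of $\Delta(\xi,c)$. So its ramification divisor has degree at most $\rho$. By adjunction this degree is $K_{S'/B}\cdot\Gamma$. Each $E_i$ is an effective divisor contained in a fiber of $S'\to B$, so $0\le m_i\le D$. Altogether,
\begin{equation}\label{eq:intersections}
H\cdot\Phi=D,\qquad H^2=\sum m_i^2\le D\sum m_i,\qquad K_{S/B}\cdot H+\sum m_i\le\rho .
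\end{equation}
The degree of $\eta(P)$ is the intersection number of $\Gamma$ with the strict transform of $P$. It is at most $\kappa:=H\cdot P$, so it remains to bound $\kappa$.

\begin{enumerate}
\item The cover $\eta:X\to\P^1$ has at most $\delta'+1$ branch points, which gives $g\le D\delta'$. Let $\Delta^\circ$ be the squarefree part of $\Delta$; it involves $\eta$ because $g>0$. The resultant $\Res_\eta(\Delta^\circ,\partial_\eta\Delta^\circ)$ has at most $2\delta\delta'$ roots. Over their complement in $\A^1$, the divisor $\{\Delta^\circ=0\}\cup\{\eta=\infty\}$ is finite \'etale. By Abhyankar's lemma, the normalization of $B\times\P^1$ in $K'(X)$ is smooth over that open subset of $B$. So $s\le2\delta\delta'+1$.

Let $n=K_{S/B}\cdot P$, which equals $-P^2$ by adjunction. Put $A=P+n\Phi$ and $J=K_{S/B}+\rho\Phi$. Then
\[
A^2=n\ge0,\qquad J^2\ge4\rho,\qquad0\le H\cdot J\le2\rho D,\qquad0\le A\cdot J\le\rho+2gn .
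\]
By the Hodge index theorem, the intersection form is negative definite on $J^\perp$. Apply the Cauchy--Schwarz inequality to the projections of $H$ and $A$ to $J^\perp$. Since $H^2,A^2\ge0$, this gives
\[
\kappa\le H\cdot A\le\frac{2(H\cdot J)(A\cdot J)}{J^2}\le D(\rho+2gn).
\]
Now use (\ref{eq:tan}).

\item Numerically, $K_{S/B}=0$ and $H=\kappa\Phi+DP$. By (\ref{eq:intersections}), $2\kappa D=H^2\le D\rho$.

\item Numerically, $K_{S/B}=-2P$, so $\sum m_i\le\rho+2\kappa$. The curve $B\times\{T_1,T_2,T_3\}$ is smooth, so its strict transforms have multiplicity at most one at the centers of the blowups. Intersecting the last strict transform with $\Gamma$, we get $\sum_j\deg\eta(T_j)\ge3\kappa-\sum m_i\ge\kappa-\rho$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The bound and the algorithm}

\begin{proof}[Proof of part 1]
By Lemma~\ref{lem:unequal}, we may assume that $\deg_YF=\deg_ZF$. Then $\alpha_n=\beta_n$ in every tower. Let $N=36d+1$ and $\Theta=(2d)^{N+1}$, so that $\Theta^9\le(2d)^{350d}$. For $n\le N$, the function $\eta_0$ has degree at most $d^n\le\Theta$ on $X_n$, and Lemma~\ref{lem:branch} gives $\deg_Y\Delta_n\le\Theta$ and $\deg_x\Delta_n\le\Theta^2h$. Let $y$ be a regular solution. We go through the cases of Proposition~\ref{prop:alternative}.

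In case (H), Lemma~\ref{lem:surface}(1) applied to $X_N$ gives
\[
\deg y\le\Theta\bigl(\Theta^3+24\Theta^7\bigr)(h+1)\le\Theta^9(h+1).
\]

In case (M), both $a_n$ and $b_n$ are isomorphisms, so $L_n=\sigma L_n=K(t)$. Write $\sigma t=\mu(t)$ and $\eta_0=R(t)$. Then $F(x,R(t),R^\sigma(\mu(t)))=0$, the point $u=t(P_n)$ satisfies $\sigma u=\mu(u)$, and $y=R(u)$. One such pair $(\mu,R)$ serves all the solutions of a given $N$-type.

Consider case (F). A pole of $\omega$ can only exist in case (ii), where it is a branch point of $X_{n+6}\to X_n$. The value of $\eta_0$ at a pole is therefore $\infty$ or a root of $\Delta_{n+6}$. So if $P_n$ is a pole, then $\deg y\le\Theta^2h$. Otherwise, apply Construction~\ref{con:groups} to $y$ itself.

We claim that $G$ is an elliptic curve. If not, we are in case (ii), and $G$ and $G'$ are tori. By (\ref{eq:compositum}), $\ker a\cap\ker b=0$. Two finite subgroups of a one-dimensional torus that meet trivially have coprime orders. On the other hand $\deg a=\deg b$, because $\alpha_n=\beta_n$. So $a$ and $b$ are isomorphisms, and $K(G)=\sigma K(G)$ contains $L_{n+6}$. This is impossible, since $[K(G):L_n]\le6$ and $[L_{n+6}:L_n]\ge64$.

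The field $K_G$ of Lemma~\ref{lem:isotrivial} is stable, so its branch locus in $\P^1$ is a finite union of finite $\sigma$-orbits. The only points that can have a finite orbit are $0$ and $\infty$. Hence $K_G=k(\xi)$ with $\xi^e=x$ and $e\le6$. Identify $G$ with $G_0$ over $K_G$. As $K_G$ is a rational function field, $G_0(K_G)=G_0(k)$. So every automorphism of the curve $G_0$ defined over $K_G$ is defined over $k$, and this applies to the deck transformations of $G\to X_n$. Let $C$ be the quotient of $G_0$ by them. Then $X_n$ becomes $C\times_kK_G$ over $K_G$, and $P_n$, which is the image of the origin, lies in $C(k)$.

We apply Lemma~\ref{lem:surface} with $\Delta=\Delta_n(\xi^e,\eta_0)$ and $\delta=6\Theta^2h$. If $C$ has genus one, we use part 2. If $C$ has genus zero, we use part 3, taking for $T_j$ three branch points of $G_0\to C$. These are poles of $\omega$, so $\deg_\xi\eta_0(T_j)\le6\Theta^2h$. In both cases
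\[
\deg y\le\deg_\xi y\le\Theta(6\Theta^2h+1)+18\Theta^2h\le\Theta^9(h+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part 2]
We first compute a bound for the degrees of all solutions. By part 1, only case (M) with $\deg_YF=\deg_ZF$ needs attention. For each $n<N$, decompose $V_{n+1}$ into irreducible components over $K$. Keep the geometrically integral curves of genus zero that map birationally onto a curve $V$ under $(Y_0,\dots,Y_n)$, and birationally onto $V^\sigma$ under $(Y_1,\dots,Y_{n+1})$. These conditions are decidable. By Tsen's theorem each such $V$ has a birational parametrization over $K$, and one can be found by enumeration. The component is then the graph of a M\"obius transformation $\mu$, and $Y_0$ is a rational function $R$ of the parameter. Up to the choice of parameter, this produces all the pairs $(\mu,R)$ of part 1.

For each pair, change the parameter so that $u=\infty$ does not solve $\sigma u=\mu(u)$. A non-solution exists by Proposition~\ref{prop:explicit}, and can be found by trial. Then $\mu(t)=(At+B)/(Ct+D)$ with $C\ne0$. If $u$ is a solution, then $r=Cu+D$ is nonzero and satisfies
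\[
r\,\sigma r-c_1r+c_0=0,\qquad c_1=\sigma D+A\frac{\sigma C}C,\qquad c_0=(AD-BC)\frac{\sigma C}C\ne0 .
\]
In other words, $r$ is the ratio $\sigma z/z$ of a hypergeometric (or $q$-hypergeometric) solution of $\sigma^2z-c_1\sigma z+c_0z=0$. The algorithms of Petkov\v sek \cite{Pet} and of Abramov, Paule and Petkov\v sek \cite{APP} list all such ratios in the form $r_j\,\sigma p/p$. Here $r_j$ runs through a finite set, and $p$ through the nonzero elements of a finite dimensional space of polynomials. (In the $q$-case one must recognize the powers of $q$ in $\ov\Q$, which is done by comparing Weil heights.) This bounds $\deg r$, and with it $\deg R(u)$.

For each $e$ up to the resulting bound, the solutions of degree $e$ form a locally closed subset of the space $\P^{2e+1}$ of coefficients, defined by explicit equations and inequations. Decompose it into irreducible components. By Theorem~\ref{thm:bounded}(2), these are points and curves.
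\end{proof}

Finally, a solution in $\ov\Q(x,c)\setminus\ov\Q(x)$ is the same thing as a nonconstant rational map from $\P^1$ to one of these curves. By L\"uroth's theorem it exists exactly when one of the curves has genus zero, and a parametrization of that curve provides it.

\end{document}
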